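\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\tmix}{\mathrm{t}_{\textsc{mix}}}
\newcommand{\tv}{\textsc{tv}}
\newcommand{\pmax}{\pi_{\max}}
\title{Optimal expansion bounds for non-negatively curved Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the largest conductance of a graph with $n$ vertices, degrees at most $d$ and non-negative Ollivier curvature is $n^{-1/\lfloor d/2\rfloor}$, up to a universal constant, for all $n>d\ge2$. This is the optimal form of the bound $\sqrt{d\log d/\log n}$ of M\"unch and Salez. We also obtain optimal bounds on the mixing time and the volume growth, again with constants independent of the degree. The main tool is a Laplacian comparison estimate along randomly ordered geodesics. The expansion bound extends to reversible chains. Without reversibility, we prove that the optimal exponent becomes $1/d$.
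\end{abstract}

\section{Introduction}

By Bishop's theorem, no Riemannian manifold with non-negative Ricci curvature has larger balls than the Euclidean space of the same dimension. Ollivier's definition of curvature \cite{Ol} allows one to look for similar extremal principles on graphs, where the natural flat models are the Cayley graphs of Abelian groups. We prove that these graphs are extremal for expansion, mixing time and volume growth, up to constants that do not depend on the degree. We first describe the results for simple random walks, and turn to general chains in Section \ref{sec:main}.

\paragraph{Non-negatively curved graphs.}
Let $G=(V,E)$ be a connected simple graph with $n\ge 2$ vertices and degrees at most $d$, where $d\ge2$. Throughout the paper,
\[
k:=\lfloor d/2\rfloor,
\]
and $c,C$ denote positive universal constants whose values may change from line to line. Let $P$ be the transition matrix of simple random walk. We call $G$ \emph{non-negatively curved} if the lazy matrix $(I+P)/2$ maps $1$-Lipschitz functions to $1$-Lipschitz functions. This holds whenever $P$ itself has that property, and in particular on every Abelian Cayley graph \cite[Example 1]{MS}.

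\paragraph{Expansion.}
The conductance $\Phi$ of $G$ is the minimum of $|\partial A|/\deg(A)$ over all sets with $0<\deg(A)\le|E|$, where $\partial A$ is the edge-boundary of $A$ and $\deg(A)$ its total degree. Answering a question of Milman, Naor and Ollivier \cite[Problem T]{OlS}, Salez \cite{Sa} proved that non-negatively curved graphs of bounded degree are not expanders. M\"unch and Salez \cite[Theorem 1]{MS} then established the quantitative estimate
\[
\Phi\le C\sqrt{\frac{d\log d}{\log n}}.
\]
Our first result gives the correct order of magnitude over the whole range of parameters.

\begin{theorem}[Optimal expansion]\label{th:exp}
Every non-negatively curved graph satisfies
\[
\Phi\le C\,n^{-1/k}.
\]
Conversely, for all $n>d\ge2$, some Cayley graph of $\dZ_n$ of degree at most $d$ has $\Phi\ge c\,n^{-1/k}$.
\end{theorem}

The best previous bounds come from recent work on volume growth. After progress in \cite{HL,BHM,Zhou}, Bai, Cheng and Hua \cite{BCH} proved that balls grow polynomially, with the optimal exponent $k$ in the bipartite case. Another proof of polynomial growth was given in \cite{DLZ}, and Zhao \cite{Zhao} obtained the exponent $k$ for all graphs. Together with the classical inequality $\diam\le C\Phi^{-1}\log n$, Zhao's theorem yields $\Phi\le C_d\,n^{-1/k}\log n$. Theorem \ref{th:exp} removes both the logarithm and the dependence of the constant on $d$.

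\paragraph{Mixing times.}
Let $\tmix$ be the total-variation mixing time of the lazy walk. We deduce the upper bound in Theorem \ref{th:exp} from an averaged form of the following estimate.

\begin{theorem}[Slow mixing]\label{th:mix}
Every non-negatively curved graph with $n\ge C^d$ satisfies
\[
\tmix\ge c\,d\,n^{2/k}.
\]
\end{theorem}

On vertex-transitive graphs, the main estimate of \cite{MS} gives $\tmix\le Cd/\Phi^2$. Hence the Cayley graphs of Theorem \ref{th:exp} attain the bound in Theorem \ref{th:mix}. They also show that the factor $d$ in the estimate of \cite{MS} cannot be reduced.

\paragraph{Volume growth.}
Both results rest on a Bishop inequality with the right dependence on the degree. Write $B(o,r)$ for the closed ball with center $o$ and radius $r$.

\begin{theorem}[Uniform volume bound]\label{th:vol}
In a non-negatively curved graph, for all $o\in V$ and $r\ge0$,
\[
|B(o,r)|\le C^k\left(1+\frac rd\right)^k.
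\]
\end{theorem}

This is optimal apart from the value of $C$, since balls of integer radius $r$ in a large $k$-dimensional torus have at least $\binom{r+k}{k}\ge(1+r/k)^k$ vertices. In particular $\diam\ge c\,d\,n^{1/k}-d$, a sharp answer to \cite[Question 1]{MS}. The explicit bound in \cite[Appendix A]{Zhao} exceeds $\binom{r+k}{k}$ by a factor that is super-exponential in $d$, and this costs a power of $d$ once $k$-th roots are taken.

\section{Main results}\label{sec:main}

Let $P$ be an irreducible stochastic matrix on a finite set $V$ with $|V|\ge2$. Let $\pi$ be its stationary law, and set
\[
\pmax:=\max_x\pi(x),\qquad Q:=\frac{I+P}{2},\qquad \Delta:=P-I.
\]
We write $y\sim x$ when $y\ne x$ and $P(x,y)>0$. This relation need not be symmetric. Let $\dist(x,y)$ be the least number of transitions leading from $x$ to $y$, and let $\delta(x,y)$ be the graph distance obtained by forgetting orientations. A function $f$ is \emph{$1$-Lipschitz} if $f(y)-f(x)\le1$ whenever $y\sim x$. The following two assumptions are in force from now on.
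\begin{itemize}
\item \emph{Non-negative curvature}: if $f$ is $1$-Lipschitz, then so is $Qf$.
\item \emph{Sparsity}: $P(x,y)\ge1/d$ whenever $y\sim x$, where $d\ge2$ is an integer.
\end{itemize}
Since $Q=I+\Delta/2$, the first assumption shows that for every $1$-Lipschitz $f$,
\begin{equation}\label{eq:mono}
y\sim x\ \text{ and }\ f(y)=f(x)+1\quad\Longrightarrow\quad\Delta f(y)\le\Delta f(x).
\end{equation}
The conductance, the average mixing time and the effective diameter are
\begin{align*}
\Phi&:=\min_{0<\pi(A)\le1/2}\ \frac1{\pi(A)}\sum_{x\in A,\,y\notin A}\pi(x)P(x,y),\\
\tmix^\sharp&:=\min\Big\{t\ge0:\sum_x\pi(x)\|Q^t(x,\cdot)-\pi\|_\tv\le\tfrac14\Big\},\\
\diam^\sharp&:=\sum_{x,y}\pi(x)\pi(y)\dist(x,y).
\end{align*}
We use three results of M\"unch and Salez \cite[Theorem 4, Corollaries 2 and 3]{MS}. Applied to $Q$, whose conductance is $\Phi/2$ and whose non-zero entries are at least $1/(2d)$, they give
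\begin{equation}\label{eq:tv}
\|Q^t(x,\cdot)-Q^t(y,\cdot)\|_\tv\le\dist(x,y)\sqrt{\frac{20d}{t+1}}\qquad(x,y\in V,\ t\ge0),
\end{equation}
\begin{equation}\label{eq:MS}
\tmix^\sharp\le\frac{320\,d}{\Phi^2},\qquad\qquad\diam^\sharp\le\frac{2888\,d}{\Phi^2}.
\end{equation}

For general chains, the number of states must be replaced by $1/\pmax$: a biased walk on a long segment has many states and a conductance bounded away from zero. Our central result is the following version of Theorem \ref{th:vol}.

\begin{theorem}[Volume comparison]\label{th:ball}
If $P$ is reversible, then there is a set $O\subseteq V$ with $\pi(O)\ge2/3$ such that for all $o\in O$ and $r\ge0$,
\[
\pi(B(o,r))\le\pmax\,C^k\left(1+\frac rd\right)^k.
\]
For simple random walk on a graph, one can take $O=V$.
\end{theorem}

The proof starts from the method of Bai, Cheng and Hua \cite{BCH}. One orders the geodesics issued from $o$, and shows that each departure from the first available direction lowers a certain Laplacian by $1/d$. We also use Zhao's way of averaging the final value of this Laplacian \cite{Zhao}. The new step is to choose the order \emph{at random}. The Laplacian is then at most $C\frac dt\log(2+\frac td)$ at every vertex at distance $t$ from $o$. This error is summable over dyadic scales, which is why the constant is universal.

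To pass from volumes to times, we need a diffusive estimate with the right dependence on $d$. For earlier bounds on the displacement, see \cite{BHM,Zhou}.

\begin{lemma}[Diffusive spreading]\label{lm:spread}
Two independent $Q$-chains $X,X'$ started from the same state satisfy $\EE[\delta(X_t,X'_t)]\le36\sqrt{dt}$ for all $t\ge0$. Consequently,
\begin{equation}\label{eq:close}
(\pi\otimes\pi)\left(\delta\le288\sqrt{d\,\tmix^\sharp}\right)\ge\frac38.
\end{equation}
\end{lemma}

Combining these two statements gives the general form of Theorems \ref{th:exp} and \ref{th:mix}.

\begin{theorem}[Main estimate]\label{th:main}
If $P$ is reversible, then
\[
\tmix^\sharp+d\ \ge\ c\,d\,\pmax^{-2/k}\qquad\text{and}\qquad\Phi\le C\,\pmax^{1/k}.
\]
\end{theorem}

The expansion bound of \cite{MS} requires neither reversibility nor a symmetric support. In that generality the conductance still decays polynomially, but with a different exponent.

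\begin{theorem}[Arbitrary chains]\label{th:dir}
There is a constant $C_d$, depending only on $d$, such that every chain satisfying our two standing assumptions has
\[
\Phi\le C_d\,\pmax^{1/d}\qquad\text{and}\qquad\Phi\le C\,\pmax^{1/(6d)}.
\]
The exponent $1/d$ is optimal for every $d$.
\end{theorem}

\begin{remark}[What remains open]
We do not know whether $C_d$ can be taken universal in Theorem \ref{th:dir}. Also, Theorem \ref{th:exp} and the Buser inequality of \cite{Mu} bound the spectral gap of a non-negatively curved graph by $Cd\,n^{-2/k}$. The bound $Cn^{-4/d}$ known for Abelian Cayley graphs \cite{FMT} suggests that the factor $d$ is unnecessary, but we have not been able to remove it.
\end{remark}

\section{Proofs}

Section \ref{sec:deduce} derives the main estimate from Theorem \ref{th:ball} and Lemma \ref{lm:spread}. The former is proved in Sections \ref{sec:code} and \ref{sec:random}, and the latter in Section \ref{sec:spread}. Section \ref{sec:dir} treats non-reversible chains, and Section \ref{sec:sharp} constructs the extremal examples. We make no attempt to optimize the constants.

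\subsection{Mixing time vs.\ volume}\label{sec:deduce}

\begin{proof}[Proof of Theorem \ref{th:main}]
By reversibility, $\delta=\dist$. With $r:=288(d\,\tmix^\sharp)^{1/2}$, inequality \eqref{eq:close} reads $\sum_o\pi(o)\pi(B(o,r))\ge3/8$. The states outside $O$ contribute at most $1/3$, so some $o\in O$ has $\pi(B(o,r))\ge1/24$. Theorem \ref{th:ball} then gives
\[
\pmax^{-1/k}\le C\left(1+\sqrt{\tmix^\sharp/d}\right).
\]
This is the first claim. The second follows from \eqref{eq:MS} and $\Phi\le1$.
\end{proof}

For simple random walk we have $\pmax\le d\min_x\pi(x)\le d/n$ and $\tmix\ge\tmix^\sharp$. Since $d\le3^k$, Theorems \ref{th:ball} and \ref{th:main} imply Theorem \ref{th:vol}, Theorem \ref{th:mix} and the upper bound in Theorem \ref{th:exp}.

\subsection{Coding by ordered paths}\label{sec:code}

This section adapts the construction of \cite[Section 3]{BCH}, also presented in \cite[Section 2]{Zhao}, to weighted and directed chains.

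Fix a state $o$ and a $1$-Lipschitz function $g\colon V\to\dZ$. Call $y$ a \emph{successor} of $x$ if $y\sim x$ and $g(y)=g(x)+1$. An \emph{ascending path} is a sequence $(x_0,\dots,x_t)$ with $x_0=o$ in which each state is a successor of the previous one. The endpoints of such paths are called \emph{reachable}. They are exactly the states $z$ with $g(z)-g(o)=\dist(o,z)$.

Suppose that the successors of each state have been totally ordered. Ascending paths of a given length are then ordered lexicographically, so every reachable state has a \emph{first path} leading to it. Any initial segment of a first path is a first path.

Consider an ascending path $(x_0,\dots,x_t)$ and $0\le s\le t$. Let $E_s$ be the smallest set that is closed under taking successors and contains, for each $i<s$, all successors of $x_i$ that come before $x_{i+1}$. Define
\[
F_s:=\{\text{successors of }x_s\}\setminus E_s,\qquad g_s:=g-\mathbf1_{E_s},\qquad\sigma_s:=\Delta g_s(x_s).
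\]
These objects depend only on $(x_0,\dots,x_s)$ and on the orders at $x_0,\dots,x_{s-1}$. Note that $E_0=\emptyset$, so $\sigma_0=\Delta g(o)\le1$.

Now suppose that this path is the first path to $z=x_t$. Then $z\notin E_t$, as otherwise an earlier path would lead to $z$. Since $E_t$ is closed under successors, the whole path avoids it. In particular, $x_{s+1}\in F_s$ for $s<t$. The \emph{code} of $z$ is the sequence
\[
j_s:=\begin{cases}
\text{the number of elements of $F_s$ that come before $x_{s+1}$}&\text{if }s<t,\\
|F_t|&\text{if }s=t,\\
0&\text{if }s>t.
\end{cases}
\]

\begin{lemma}[Codes]\label{lm:code}
A reachable state $z$ is determined by its code. Along its first path,
\begin{equation}\label{eq:step}
\sigma_{s+1}\le\Delta g_{s+1}(x_s)\le\sigma_s-\frac{j_s}{d}\qquad(0\le s<t),
\end{equation}
and consequently
\begin{equation}\label{eq:budget}
\sum_{s\ge u}j_s\le d\,\big(\sigma_u-\Delta g(z)+P(z,E_t\cup F_t)\big)\qquad(0\le u\le t).
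\end{equation}
\end{lemma}

\begin{proof}
Once $x_0,\dots,x_s$ are known, so is $F_s$. If $j_s=|F_s|$, the path ends at $x_s$. Otherwise, $j_s$ identifies $x_{s+1}$ within $F_s$. This proves the first claim.

Each $g_s$ is $1$-Lipschitz. Indeed, let $y\sim x$. If $g(y)\le g(x)$, then clearly $g_s(y)-g_s(x)\le1$. Otherwise $y$ is a successor of $x$, and the same inequality holds because $x\in E_s$ implies $y\in E_s$.

The path avoids $E_{s+1}$, so $g_{s+1}(x_{s+1})=g_{s+1}(x_s)+1$, and \eqref{eq:mono} gives the first inequality in \eqref{eq:step}. For the second, write
\[
\Delta g_{s+1}(x_s)=\sigma_s-P(x_s,E_{s+1}\setminus E_s),
\]
and note that $E_{s+1}\setminus E_s$ contains $j_s$ successors of $x_s$. To obtain \eqref{eq:budget}, sum \eqref{eq:step} over $u\le s<t$, and use $\sigma_t=\Delta g(z)-P(z,E_t)$ and $j_t\le d\,P(z,F_t)$.
\end{proof}

Until the end of Section \ref{sec:random}, we assume that $P$ is reversible and take $g=\dist(o,\cdot)$, so that all states are reachable. Write $S_t=S_t(o):=\{g=t\}$. For $y,z\in S_t$, write $y\prec z$ if the first path to $y$ precedes the first path to $z$. For $z\in S_t$, set
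\[
a(z):=P(z,S_{t-1}),\qquad m(z):=d\,\big(a(z)+P(z,\{y\in S_t:y\prec z\})\big)\in[0,d].
\]
Along the first path to $z$, the set $E_t\cup F_t$ contains every successor of $z$. It contains no neighbor of $z$ in $S_{t-1}$, because $z\notin E_t$. Its intersection with $S_t$ is $\{y:y\prec z\}$. Thus \eqref{eq:budget} becomes
\begin{equation}\label{eq:rev}
\sum_{s\ge u}j_s\le d\,\sigma_u+m(z)\qquad(0\le u\le t).
\end{equation}
Taking $u=0$ shows that every code has sum at most $2d$. A state of $S_t$ is determined by $(j_0,\dots,j_{t-1})$, and the number of sequences of $t$ non-negative integers with sum at most $2d$ is
\[
M_t:=\binom{t+2d}{2d}.
\]
We record that
\begin{equation}\label{eq:crude}
|S_t|\le M_t,\qquad\qquad\sum_{t\ge1}\frac1{M_t}\le\sum_{t\ge1}\binom{t+4}{4}^{-1}=\frac13.
\end{equation}
Finally, as observed in \cite{Zhao} for graphs, every ball $B$ centered at $o$ satisfies
\begin{equation}\label{eq:half}
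\sum_{z\in B}\pi(z)m(z)\le\frac d2\,\pi(B).
\end{equation}
Indeed, the left-hand side counts each edge $\{y,z\}$ inside $B$ once, with weight $d\,\pi(z)P(z,y)=d\,\pi(y)P(y,z)$, and it counts nothing else.

\subsection{Laplacian comparison for random orders}\label{sec:random}

The set in Theorem \ref{th:ball} is
\[
O:=\{o\in V:\ \pi(S_t(o))\le M_t^2\,\pi(o)\text{ for all }t\ge1\}.
\]
By symmetry of the distance, $\sum_o\pi(S_t(o))=\sum_z\pi(z)|S_t(z)|\le M_t$. Hence the states that violate the condition at a given $t$ have mass at most $1/M_t$, and $\pi(O)\ge2/3$ by \eqref{eq:crude}. For simple random walk, $\pi(S_t(o))\le dM_t\,\pi(o)$ and $d\le M_t$, so $O=V$.

\begin{lemma}[Laplacian comparison]\label{lm:lap}
If $o\in O$, then the orders can be chosen so that every first path of length $t\ge1$ satisfies
\[
\sigma_t\le\frac{6\log M_t}{t}.
\]
\end{lemma}

\begin{proof}
For each state $x$ and each successor $y$ of $x$, take an independent exponential variable of rate $P(x,y)$. Order the successors of $x$ by increasing values of these variables. On any fixed set $F$ of successors of $x$, this amounts to sampling without replacement with weights $P(x,\cdot)$. Let $F^{(j)}$ denote $F$ with its first $j$ elements removed. Given $F^{(j)}$, an element $y\in F^{(j)}$ comes first in it with probability $P(x,y)/P(x,F^{(j)})$. Therefore
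\begin{equation}\label{eq:bias}
\EE\left[P(x,F^{(j)})\,\mathbf1_{\{y\text{ is the first element of }F^{(j)}\}}\right]\le P(x,y).
\end{equation}
For $z\in S_t$ with first path $(x_0,\dots,x_t)$ and code $(j_s)$, define
\[
b_s:=P\big(x_s,F_s^{(j_s)}\big),\qquad\Pi(z):=\prod_{s=0}^{t-1}\frac{b_s}{a(x_{s+1})}.
\]
We show that $\Pi(z)$ is small on average, and that it is exponentially large when $\sigma_t>0$.

Fix a deterministic ascending path $(x_0,\dots,x_t)$ to $z$ and a deterministic sequence $(j_0,\dots,j_{t-1})$. The set $F_s$ is determined by the orders at $x_0,\dots,x_{s-1}$, which are independent of the order at $x_s$. Applying \eqref{eq:bias} conditionally, for $s=t-1,\dots,0$ in turn, gives
\[
\EE\left[\prod_{s=0}^{t-1}P\big(x_s,F_s^{(j_s)}\big)\,\mathbf1_{\{x_{s+1}\text{ is the first element of }F_s^{(j_s)}\}}\right]\le\prod_{s=0}^{t-1}P(x_s,x_{s+1}).
\]
We divide by $\prod_sa(x_{s+1})$, and sum over all ascending paths to $z$ and over the $M_t$ sequences with sum at most $2d$. By reversibility,
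\[
\EE[\Pi(z)]\le M_t\sum_{(x_0,\dots,x_t)}\prod_{s=0}^{t-1}\frac{P(x_s,x_{s+1})}{a(x_{s+1})}
=M_t\,\frac{\pi(z)}{\pi(o)}\sum_{(x_0,\dots,x_t)}\prod_{s=0}^{t-1}\frac{P(x_{s+1},x_s)}{a(x_{s+1})}.
\]
The last sum equals $1$. It is the total mass of the walk from $z$ that moves at each step to a neighbor closer to $o$, chosen proportionally to $P$. Since $o\in O$, we get $\EE[\sum_{z\in S_t}\Pi(z)]\le M_t^3$. By Markov's inequality and \eqref{eq:crude}, with probability at least $2/3$,
\begin{equation}\label{eq:good}
\Pi(z)\le M_t^4\qquad\text{for all }t\ge1\text{ and }z\in S_t.
\end{equation}

Fix orders satisfying \eqref{eq:good}, and a first path with endpoint $z\in S_t$ and $\sigma_t>0$. The only neighbors of $x_s$ at which $g_{s+1}$ exceeds $g_{s+1}(x_s)$ are the elements of $F_s^{(j_s)}$. At the neighbors in $S_{s-1}$, it is smaller by at least $1$. Thus \eqref{eq:step} gives, for $s<t$,
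\[
\sigma_t\le\sigma_{s+1}\le\Delta g_{s+1}(x_s)\le b_s-a(x_s).
\]
As $b_s\le1$, it follows that $a(x_s)/b_s\le1-\sigma_t\le e^{-\sigma_t}$. Using also $b_0\ge1/d$, $a(z)\le1$ and $\sigma_t\le1$, we obtain
\[
\Pi(z)=\frac{b_0}{a(z)}\prod_{s=1}^{t-1}\frac{b_s}{a(x_s)}\ge\frac{e^{t\sigma_t}}{ed}\ge\frac{e^{t\sigma_t}}{M_t^2}.
\]
Comparing with \eqref{eq:good} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ball}]
Fix $o\in O$ and orders as in Lemma \ref{lm:lap}. We may assume that $r$ is an integer. Set
\[
B:=B(o,r),\qquad Z:=\{z\in B:m(z)\le k+3/4\}.
\]
Since $d/2\le k+1/2$, inequality \eqref{eq:half} and Markov's inequality give
\begin{equation}\label{eq:BZ}
\pi(B)\le(4k+3)\,\pi(Z)\le(4k+3)\,\pmax|Z|.
\end{equation}
It remains to count the codes of the elements of $Z$.

For $i\ge0$ and $u=2^id$, we have $\log M_u\le2d\log(e(1+2^{i-1}))\le2d(i+2)$. Lemma \ref{lm:lap}, applied to initial segments, shows that every first path of length at least $u$ has
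\[
\sigma_u\le\varepsilon_i:=12(i+2)2^{-i}.
\]
Note that $\sum_{i\ge0}\varepsilon_i=72$. For $z\in Z$, let $q_i:=\sum_{s\ge2^id}j_s$. If $g(z)<2^id$ then $q_i=0$, and otherwise \eqref{eq:rev} gives $q_i\le k+3/4+d\varepsilon_i$. In either case,
\begin{equation}\label{eq:tail}
q_i\le k+4d\varepsilon_i.
\end{equation}
This is immediate if $d\varepsilon_i\ge1/4$, and follows from the integrality of $q_i$ if $d\varepsilon_i<1/4$.

Let $J\ge0$ be the least integer with $4^Jd\ge r+1$, so that $4^J\le4(1+r/d)$. For $0\le s\le r$, set
\[
w(s):=\#\{0\le i<J:2^id\le s\},\qquad\theta_s:=\tfrac12\,4^{-w(s)}.
\]
By \eqref{eq:tail}, the code of any $z\in Z$ satisfies $\sum_sw(s)j_s=\sum_{i<J}q_i\le kJ+288d$. Its sum is at most $2d$, so
\[
\prod_{s=0}^r\theta_s^{j_s}\ge4^{-kJ-289d}.
\]
On the other hand, $w$ takes a value $i<J$ at most $2^id$ times, and the value $J$ at most $4^Jd$ times. Hence $2\sum_s\theta_s\le3d$, and
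\[
\sum_{j_0,\dots,j_r\ge0}\ \prod_{s=0}^r\theta_s^{j_s}=\prod_{s=0}^r\frac1{1-\theta_s}\le e^{3d}.
\]
Distinct elements of $Z$ have distinct codes, all vanishing after time $r$. Therefore
\[
|Z|\le e^{3d}\,4^{289d}\,4^k\left(1+\frac rd\right)^k.
\]
Since $d\le3k$, the theorem follows from \eqref{eq:BZ}.
\end{proof}

\subsection{Diffusive spreading}\label{sec:spread}

\begin{proof}[Proof of Lemma \ref{lm:spread}]
Consider the symmetric bilinear form $\langle\mu,\nu\rangle:=\sum_{u,v}\mu(u)\nu(v)\delta(u,v)$ on signed measures. Write $\mu^t_x:=Q^t(x,\cdot)$. The quantity to be bounded is $D_t(x):=\langle\mu_x^t,\mu_x^t\rangle$. Expanding $\mu_x^{t+1}=\sum_yQ(x,y)\mu_y^t$, we find
\[
D_{t+1}(x)-QD_t(x)=-\frac12\sum_{y,y'}Q(x,y)Q(x,y')\,\langle\mu^t_y-\mu^t_{y'},\mu^t_y-\mu^t_{y'}\rangle.
\]
Fix $y,y'$ contributing to this sum, so that $\delta(y,y')\le2$. For each $v$, both $\delta(\cdot,v)$ and its negative are $1$-Lipschitz, and the same is true of their images under $Q^t$. Hence
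\[
\Big|\sum_u(\mu^t_y-\mu^t_{y'})(u)\,\delta(u,v)\Big|\le2.
\]
Applying \eqref{eq:tv} to the pairs $(x,y)$ and $(x,y')$, we deduce that
\[
\big|\langle\mu^t_y-\mu^t_{y'},\mu^t_y-\mu^t_{y'}\rangle\big|\le4\|\mu^t_y-\mu^t_{y'}\|_\tv\le8\sqrt{\frac{20d}{t+1}}.
\]
Thus $\max D_{t+1}\le\max D_t+4\sqrt{20d/(t+1)}$. Since $D_0=0$, we get $D_t\le8\sqrt{20dt}\le36\sqrt{dt}$.

Now draw the common starting point from $\pi$, and take $t=\tmix^\sharp$. By Markov's inequality, $\delta(X_t,X_t')\le288\sqrt{dt}$ with probability at least $7/8$. The law of $(X_t,X'_t)$ is within total-variation distance $2\sum_x\pi(x)\|\mu_x^t-\pi\|_\tv\le1/2$ of $\pi\otimes\pi$. This proves \eqref{eq:close}.
\end{proof}

\subsection{Expansion without reversibility}\label{sec:dir}

We now prove the two bounds in Theorem \ref{th:dir}, using two simple facts. First, if $h$ is $1$-Lipschitz, then $1-\Delta h$ is non-negative and has mean $1$ under $\pi$. Hence
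\begin{equation}\label{eq:markov}
\pi(1-\Delta h\ge\lambda)\le1/\lambda\qquad(\lambda>0).
\end{equation}
Second, in the setting of Lemma \ref{lm:code}, the code of a reachable state $z$ satisfies
\begin{equation}\label{eq:total}
\sum_sj_s\le d\,\big(\Delta g(o)-\Delta g(z)+1\big).
\end{equation}

\begin{proof}[Proof of the second bound]
Choose $o$ so that $g:=\dist(o,\cdot)$ has mean at most $\diam^\sharp$, and let $r:=\lfloor4\,\diam^\sharp\rfloor$. By Markov's inequality and \eqref{eq:markov}, the states $z$ with $g(z)\le r$ and $\Delta g(z)>-1$ have mass at least $1/4$. By \eqref{eq:total}, their codes have sum at most $3d$. Using \eqref{eq:MS}, we conclude that
\[
\frac14\le\pmax\binom{r+1+3d}{3d}\le\pmax\left(\frac{C}{\Phi^2}\right)^{3d}.\qedhere
\]
\end{proof}

For the optimal exponent, we need functions $g$ with $\Delta g(o)-\Delta g(z)<1/d$ for many states $z$. They will come from pairs of states whose curvature is almost zero. Let $W(\mu,\nu)$ be the minimum of $\EE[\dist(X,Y)]$ over all couplings of $X\sim\mu$ and $Y\sim\nu$. By Kantorovich duality \cite[Theorem 5.10]{Vi}, it is also the maximum of $\nu f-\mu f$ over $1$-Lipschitz $f$. Hence
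\[
\kappa(x,y):=\dist(x,y)-W(Q(x,\cdot),Q(y,\cdot))\ge0.
\]

\begin{lemma}[Almost flat pairs]\label{lm:flat}
There are $\alpha,R>0$, depending only on $d$, such that
\[
(\pi\otimes\pi)\left(\kappa<\frac1{2d},\ \dist\le\frac R\Phi\right)\ge\alpha.
\]
\end{lemma}

\begin{proof}
Let $\ell(x,y)$ be the least cost of a path from $x$ to $y$, when a transition may be used forwards at cost $1$ or backwards at cost $4d$. Then $\ell\le\dist$ and $\ell\le4d\,\delta$.

We first show that $\ell$ and $\dist$ usually agree. Fix $x$, and consider the $1$-Lipschitz function $h:=\ell(x,\cdot)$. If $\ell(x,y)<\dist(x,y)$, then an optimal path from $x$ to $y$ has a backward step. Let $v$ be the state reached by its last backward step. Some $u\sim v$ has $h(u)=h(v)-4d$, so $1-\Delta h(v)\ge4$. Applying \eqref{eq:mono} along the rest of the path gives $1-\Delta h(y)\ge4$. By \eqref{eq:markov}, such states $y$ have mass at most $1/4$. Together with \eqref{eq:close} and \eqref{eq:MS}, this shows that
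\[
\mathcal G:=\{(x,y):\dist(x,y)=\ell(x,y)\le r_0\},\qquad r_0:=Cd^2/\Phi,
\]
has $(\pi\otimes\pi)$-measure at least $1/8$, for a suitable $C$.

Next, let $W_\ell$ be the transport cost associated with $\ell$. For an integer $T\ge1$, define
\[
\eta(x,y):=\ell(x,y)-W_\ell(Q^T(x,\cdot),Q^T(y,\cdot)).
\]
A function satisfies $f(y)-f(x)\le\ell(x,y)$ for all $x,y$ if and only if both $f$ and $-f/(4d)$ are $1$-Lipschitz. This property is preserved by $Q$, so $\eta\ge0$ by duality.

Take $(X_0,Y_0)\sim\pi\otimes\pi$. Given this pair, let $(U,U')$ be a $W_\ell$-optimal coupling of $Q^T(X_0,\cdot)$ and $Q^T(Y_0,\cdot)$, and let $U''$ be an independent sample from $Q^T(Y_0,\cdot)$. Then $(U,U'')$ also has law $\pi\otimes\pi$. By the triangle inequality and Lemma \ref{lm:spread},
\[
\EE[\eta(X_0,Y_0)]=\EE[\ell(U,U'')-\ell(U,U')]\le4d\,\EE[\delta(U',U'')]\le144\,d\sqrt{dT}.
\]

Now let $(X_t,Y_t)$ be a Markov chain that moves from $(x,y)$ according to a $W$-optimal coupling of $Q(x,\cdot)$ and $Q(y,\cdot)$. On the event $\mathcal A:=\{(X_0,Y_0)\in\mathcal G\}$, we have
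\[
\sum_{t<T}\EE[\kappa(X_t,Y_t)\mid X_0,Y_0]=\dist(X_0,Y_0)-\EE[\dist(X_T,Y_T)\mid X_0,Y_0]\le\eta(X_0,Y_0).
\]
Choose $T=T(d)$ with $144\,d\sqrt{d/T}\le1/(32d)$. Since $\eta\ge0$, some $t<T$ satisfies $\EE[\kappa(X_t,Y_t)\mathbf1_{\mathcal A}]\le1/(32d)$. We also have $\EE[\dist(X_t,Y_t)\mathbf1_{\mathcal A}]\le r_0$, because $\kappa\ge0$. Hence, with probability at least $\frac18-\frac1{16}-\frac1{32}=\frac1{32}$,
\[
\kappa(X_t,Y_t)<\frac1{2d}\qquad\text{and}\qquad\dist(X_t,Y_t)\le32r_0.
\]
Finally, the non-zero entries of $Q$ are at least $1/(2d)$, so any coupling of $Q(x,\cdot)$ and $Q(y,\cdot)$ is pointwise at most $2d$ times their product. The law of $(X_t,Y_t)$ is therefore at most $(2d)^T\,\pi\otimes\pi$. The lemma follows with $\alpha:=(2d)^{-T}/32$.
\end{proof}

\begin{proof}[Proof of the first bound]
Let $K:=\lceil2d/\alpha\rceil$ and $r:=\lfloor R/\Phi\rfloor$. For fixed $z$, apply \eqref{eq:markov} to $h=-\dist(\cdot,z)$. It shows that the states $o$ having a neighbor $y\sim o$ with $\dist(y,z)>\dist(o,z)+K$ have mass at most $d/K\le\alpha/2$. By Lemma \ref{lm:flat}, we can thus find a state $o$ and a set $Z$ with $\pi(Z)\ge\alpha/2$ such that every $z\in Z$ satisfies
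\[
\kappa(o,z)<\frac1{2d},\qquad\dist(o,z)\le r,\qquad\max_{y\sim o}\dist(y,z)\le\dist(o,z)+K.
\]

Fix $z\in Z$, and consider the $1$-Lipschitz functions $f$ that maximize $Qf(z)-Qf(o)$. Some of them are integer-valued, because $f=\int_0^1\lfloor f+u\rfloor\,du$ and each $\lfloor f+u\rfloor$ is $1$-Lipschitz. Among the integer-valued maximizers with $f(o)=0$, choose one for which $f(z)$ is largest. We claim that $f(z)=\dist(o,z)$. If not, the $1$-Lipschitz function
\[
f':=\max\{f,\ f(z)+1-\dist(\cdot,z)\}
\]
satisfies $f\le f'\le f+1$, $f'(o)=0$ and $f'(z)=f(z)+1$. Since $Q$ is lazy, replacing $f$ by $f'$ raises $Qf(z)$ by at least $1/2$ and $Qf(o)$ by at most $1/2$. This contradicts the choice of $f$, and proves the claim. It follows that
\[
\Delta f(o)-\Delta f(z)=2\kappa(o,z)<1/d,\qquad\qquad-K\le f(y)\le1\quad\text{for all }y\sim o.
\]

Let $N:=\{o\}\cup\{y:y\sim o\}$, and define
\[
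g:=\min_{y\in N}\{f(y)+\dist(y,\cdot)\}.
\]
This function is integer-valued and $1$-Lipschitz. It satisfies $g\ge f$, with equality on $N$ and at $z$. Hence $z$ is reachable for $g$, and $\Delta g(o)-\Delta g(z)<1/d$. By \eqref{eq:total}, the code of $z$ has sum less than $d+1$, hence at most $d$.

The function $g$ depends only on the values of $f$ at the neighbors of $o$, of which there are at most $d$. So at most $(K+2)^d$ functions $g$ arise as $z$ ranges over $Z$. Fix one system of orders for each of them. By Lemma \ref{lm:code},
\[
\frac\alpha2\le\pmax|Z|\le\pmax(K+2)^d\binom{r+1+d}{d}\le\pmax(K+2)^d(r+2)^d.
\]
Since $r+2\le(R+2)/\Phi$, this is the desired bound.
\end{proof}

\subsection{Extremal examples}\label{sec:sharp}

Let $V$ be an Abelian group of order $n$, and consider the walk whose steps are uniform in a generating set $S$. It is non-negatively curved by \cite[Example 1]{MS}. For $A\subseteq V$ with $0<|A|\le n/2$, define
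\[
\rho(x):=\frac{|(A+x)\setminus A|}{|A|}.
\]
The function $\rho$ is even and subadditive, and its average over $V$ is $1-|A|/n\ge1/2$. The conductance is the minimum over $A$ of $|S|^{-1}\sum_{s\in S}\rho(s)$.

For $V=\dZ_L^d$ and $S=\{e_1,\dots,e_d\}$, subadditivity gives $\rho\le L\sum_i\rho(e_i)$. Thus $\Phi\ge1/(2dL)=\pmax^{1/d}/(2d)$, which shows that the exponent in Theorem \ref{th:dir} is optimal.

\begin{proof}[Proof of the converse in Theorem \ref{th:exp}]
Let $V=\dZ_n$. We may assume that $k\le\log n$. Otherwise we replace $k$ by $\lfloor\log n\rfloor\ge1$, for which $n^{-1/k}\ge e^{-2}$.

If $k<10$, let $L:=\lceil n^{1/k}\rceil$, and let $S$ consist of the non-zero residues among $\pm1,\pm L,\dots,\pm L^{k-1}$. Every element of $\dZ_n$ is a sum of at most $kL$ elements of $S$. Hence $\max_S\rho\ge1/(2kL)$, and $\Phi\ge1/(4k^2L)\ge c\,n^{-1/k}$.

Assume now that $k\ge10$. Let $L:=\lceil10^4n^{1/k}\rceil$, and for $\theta\in\dR/\dZ$ define
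\[
\psi(\theta):=\sqrt L\,\sum_{j=1}^Lj^{-3/2}\big(1-\cos(2\pi j\theta)\big).
\]
By Parseval's identity, $\rho(x)=\sum_{\xi\ne0}\beta_\xi(1-\cos(2\pi\xi x/n))$, where $\beta_\xi\ge0$ and $\sum_{\xi\ne0}\beta_\xi=1-|A|/n\ge1/2$. Since $\rho(js)\le j\rho(s)$, every $s\in\dZ_n$ satisfies
\begin{equation}\label{eq:fourier}
\sum_{\xi\ne0}\beta_\xi\,\psi(\xi s/n)=\sqrt L\,\sum_{j=1}^Lj^{-3/2}\rho(js)\le2L\rho(s).
\end{equation}
Write $\|\theta\|$ for the distance from $\theta$ to $\dZ$. We claim that
\begin{equation}\label{eq:psi}
\psi(\theta)\ge\tfrac14\sqrt{L\|\theta\|}-1.
\end{equation}
This is trivial if $\|\theta\|<1/L$. Otherwise, the interval $[1/(4\|\theta\|),3/(4\|\theta\|)]$ contains at least $1/(4\|\theta\|)$ integers $j$. Each lies in $[1,L]$ and contributes at least $\sqrt L\,\|\theta\|^{3/2}$ to $\psi(\theta)$, which proves the claim.

Let $s_1,\dots,s_k$ be independent and uniform in $\dZ_n$. If $\xi$ has order $q\ge2$, then $\xi s_i/n$ is uniform on the multiples of $1/q$ modulo $1$. By \eqref{eq:psi},
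\[
\EE\big[e^{-\psi(\xi s_i/n)}\big]\le\frac1q+\frac2q\sum_{j\ge1}e^{1-\frac14\sqrt{Lj/q}}\le\frac1q+\frac2L\int_0^\infty e^{1-\frac14\sqrt u}\,du\le\frac1q+\frac{175}L.
\]
By Markov's inequality, the probability that $\sum_i\psi(\xi s_i/n)\le k/10$ is at most
\[
e^{k/10}\left(\frac1q+\frac{175}L\right)^k\le\left(\frac5{4q}\right)^k+\frac{4^{-k}}n.
\]
For the last inequality, distinguish whether or not $1/q\ge0.175\,n^{-1/k}$. At most $q$ elements have order $q$, so the sum of these probabilities over $\xi\ne0$ is at most
\[
\sum_{q\ge2}q\left(\frac{5}{4q}\right)^{10}+4^{-10}<\frac12.
\]
Moreover, the $2k$ elements $\pm s_i$ fail to be distinct with probability at most $2k^2/n\le2k^2e^{-k}<1/2$.

We can therefore choose $s_1,\dots,s_k$ so that the elements $\pm s_i$ are distinct and $\sum_i\psi(\xi s_i/n)>k/10$ for all $\xi\ne0$. The set $S:=\{\pm s_1,\dots,\pm s_k\}$ defines a simple Cayley graph of degree $2k\le d$. Summing \eqref{eq:fourier} over $s_1,\dots,s_k$ gives $2L\sum_i\rho(s_i)\ge k/20$ for every $A$. Hence the graph is connected, and $\Phi\ge1/(40L)\ge c\,n^{-1/k}$.
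\end{proof}

\end{document}
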